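\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HM}{HM}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\chr}{char}

\title[A direct proof of almost formality]
{A direct proof of almost formality\\ for algebras and bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

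\subjclass[2020]{Primary: 16E45; secondary: 16E40, 18M65}
\keywords{Differential graded bimodules; minimal models; gauge
  transformations; Hochschild cohomology; universal Massey product}

\begin{document}

\begin{abstract}
  We give a short proof of the intrinsic formality and almost formality
  theorems of Jasso and Muro for differential graded algebras and bimodules,
  over any field and in the $d$-sparse case for every $d\geq1$. Two minimal
  $A_\infty$-structures are matched, one operation at a time, by gauge
  transformations with only two non-linear terms. A two-sided bar construction
  then produces quasi-isomorphisms of unital algebras and bimodules. Neither
  step uses mapping spaces or the Bousfield--Kan spectral sequence, and the
  first works in any graded operad, relative to any ideal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

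Fix a field $\kk$ of any characteristic. Jasso and Muro~\cite{JM25} have found
conditions under which a differential graded (DG) bimodule, alone or together
with the DG algebra acting on it, is determined up to quasi-isomorphism by its
cohomology and at most one characteristic class. The purpose of this article is
to prove their theorems by a direct computation.

\subsection{Intrinsic formality}

The model for these results is Kadeishvili's criterion~\cite{Kad88}: if a graded
algebra $A$ satisfies $\HH^{n+2,-n}(A)=0$ for all $n\geq1$, then all DG algebras
with cohomology $A$ are quasi-isomorphic. The first index of a Hochschild
cochain is its arity, and the second is its degree as a linear map.

By a \emph{pair} $(A,M)$ we mean a DG algebra $A$ with a DG $A$-bimodule $M$. A
quasi-isomorphism of pairs is a quasi-isomorphism of algebras together with a
quasi-isomorphism of bimodules over it. We record a pair by its square-zero
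extension $A\ltimes M$, giving \emph{weight} $0$ to $A$ and weight $1$ to $M$.

When the differentials are zero, the weight-preserving Hochschild cochains of
$A\ltimes M$ form a complex. Its cohomology $\HH^{\bullet,*}(A|M)$ is the
\emph{bimodule Hochschild cohomology} of~\cite[Section~3.4]{JM25}. The cochains
that vanish in weight $0$ form a subcomplex, made of the maps
$A^{\otimes i}\otimes M\otimes A^{\otimes j}\to M$. This is the complex obtained
from the two-sided bar resolution of $M$, so its cohomology in bidegree
$(p+1,q)$ is $\Ext_{A^e}^{p,q}(M,M)$.

\begin{theorem}[{\cite[Section~1.1]{JM25}}]\label{thm:intrinsic}
  Let $(A,M)$ be a pair with zero differentials.
  \begin{enumerate}
  \item If $\HH^{n+2,-n}(A|M)=0$ for all $n\geq1$, then any pair with cohomology
    isomorphic to $(A,M)$ is quasi-isomorphic to $(A,M)$.
  \item If $\Ext_{A^e}^{n+1,-n}(M,M)=0$ for all $n\geq1$, then any DG
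    $A$-bimodule with cohomology isomorphic to $M$ is quasi-isomorphic to $M$.
  \end{enumerate}
\end{theorem}

\subsection{Almost formality}

Now let $(A,M)$ be a pair whose cohomology $(HA,HM)$ is \emph{$d$-sparse}, that
is, zero in all degrees not divisible by a given $d\geq1$. For $d=1$ this is no
restriction. A minimal model of the pair (Definition~\ref{def:minimal}) has
operations $m_2,m_{d+2},m_{2d+2},\dots$, and we write $m=m^A+m^M$ for their parts
of weight $0$ and $1$. The class of the cocycle $m_{d+2}$ in
$\HH^{d+2,-d}(HA|HM)$ is the \emph{universal Massey product}.

The Gerstenhaber bracket $x\mapsto[m_{d+2},x]$ is a differential on each of
\[
  \HH^{\bullet,*}(HA|HM)\qquad\text{and}\qquad\Ext_{(HA)^e}^{\bullet,*}(HM,HM).
\]
In characteristic $2$, the first differential is modified on $\HH^{d+1,-d}$ by
adding the cup square of $x$. We write $\HM^{\bullet,*}(A|M)$ and
$\EM^{\bullet,*}(M)$ for the two cohomologies, called \emph{bimodule
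  Hochschild--Massey cohomology} and \emph{Massey bimodule cohomology}
in~\cite{JM25}. (The cochains of arity less than $2$ are discarded there, which
does not affect the bidegrees below.) The main theorem is the following.

\begin{theorem}[{\cite[Sections~1.2 and~6.2]{JM25}}]\label{thm:almost}
  Let $(A,M)$ be a pair with $d$-sparse cohomology, and let $m=m^A+m^M$ be a
  minimal model of it.
  \begin{enumerate}
  \item Assume that
    \[
      \HM^{n+2,-n}(A|M)=0,\qquad n>d.
    \]
    Let $(B,N)$ be a pair with a minimal model $m'$. If some isomorphism
    $(HB,HN)\cong(HA,HM)$ carries the class of $m'_{d+2}$ to that of $m_{d+2}$,
    then the pairs $(B,N)$ and $(A,M)$ are quasi-isomorphic.
  \item Assume that
    \[
      \EM^{n+1,-n}(M)=0,\qquad n>d.
    \]
    Let $N$ be a DG $A$-bimodule with a minimal model $m'=m^A+m^N$ over the same
    minimal model of $A$. If, for some isomorphism of graded bimodules
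    $HN\cong HM$, the class of $m^M_{d+2}-m^N_{d+2}$ in
    $\Ext_{(HA)^e}^{d+1,-d}(HM,HM)$ is zero, then the DG $A$-bimodules $N$ and
    $M$ are quasi-isomorphic.
  \end{enumerate}
\end{theorem}

For $M=0$, part (1) is the almost formality theorem for
algebras~\cite[Theorem~B]{JM22}.

\subsection{The method and earlier work}

The proof in~\cite{JM25} has two parts. One shows that two points of a mapping
space of operads lie in the same component, using Muro's extended Bousfield--Kan
spectral sequence~\cite{Mur20}, a fibre-wise version of it, and a $\lim^1$
argument. The other passes from these mapping spaces to DG algebras and
bimodules, using model structures, fibre sequences of classifying spaces, and a
theorem on homotopy units. The introduction to~\cite{JM22} suggests that the
theorem for algebras should have a direct proof; we know of none in the
literature.

We replace the first part by an induction, which for $d=1$ runs as follows. If
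$m$ and $m'$ first differ in arity $n+2\geq4$, two consecutive
$A_\infty$-equations say that the difference is a cocycle whose class is killed
by $[m_3,-]$. By hypothesis it equals $[m_3,x]+[m_2,y]$ with $x$ a cocycle, and
the gauge transformation $1+x+y$ removes it. A quadratic term intervenes only for
$n=2$, and it accounts for the cup square above. We replace the second part by an
explicit zig-zag. The only results used without proof are homotopy transfer and
the comparison theorem for filtered complexes. We do not reprove the spectral
sequences of~\cite{JM25}, which also carry information on higher homotopy groups.

The tools are known ones. Removing operations one at a time is the classical
proof of Kadeishvili's criterion; see also~\cite{ST01,RW11}.
Emprin~\cite{Emp25} compares arbitrary Maurer--Cartan elements of a complete DG
Lie algebra in this way, and our inductive step is of the same kind. Going back
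to a lower arity in order to use the bracket with $m_3$ is the idea
behind~\cite{Mur20}. For the gauge action in terms of braces see~\cite{DSV16},
and~\cite{Ver23} in positive characteristic. Twisted tensor products go back
to~\cite{Bro59}; see~\cite{Lef03} for their use with $A_\infty$-algebras.
Comparing two algebras through a bimodule with a distinguished element is also a
known device, see~\cite[Appendix~A]{SS03}, and its triangular matrix form is
folklore.

\subsection*{Structure of the article}

Section~\ref{sec:models} shows that pairs with a common minimal model are
quasi-isomorphic. Section~\ref{sec:operads} derives the one formula for the gauge
action that we need. Section~\ref{sec:proofs} contains the induction and the
proofs of Theorems~\ref{thm:intrinsic} and~\ref{thm:almost}.
Section~\ref{sec:complements}, on which these proofs do not depend, recovers the
homotopical formulation and the existence theorems of~\cite{JM25}.

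\subsection*{Conventions}

Differentials are denoted by $\partial$ and have degree $1$, the suspension $s$
has degree $-1$, and the Koszul sign rule is in force. DG algebras, their
morphisms and their modules are unital (but see Remark~\ref{rmk:nonunital}). No
unit condition is imposed on $A_\infty$-structures. `Quasi-isomorphic' means
joined by a zig-zag of quasi-isomorphisms. Operads are non-symmetric, with
identity operation $1$.

\section{Minimal models and quasi-isomorphisms}\label{sec:models}

In this section we recall minimal models in the language of twisting cochains and
construct the required zig-zags.

\subsection{Minimal models}

Let $TV=\bigoplus_{p\geq0}V^{\otimes p}$ be the tensor coalgebra of a graded
vector space $V$. A family $a=(a_p\colon V^{\otimes p}\to V)_{p\geq1}$ of maps of
a common degree is the corestriction of a unique coderivation $\hat a$ of $TV$.
If the degree is $0$, it is also the corestriction of a unique coalgebra
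endomorphism $\tilde a$. We write $*$ for the convolution product of maps out of
$TV$.

\begin{definition}\label{def:minimal}
  Let $R$ be a DG algebra with cohomology $H$. A \emph{minimal model} $(m,\tau)$
  of $R$ consists of a family $m$ of degree $1$ on $sH$, with $m_1=0$ and
  $\hat m^2=0$, and a map $\tau\colon T(sH)\to R$ of degree $1$ such that
  \[
    \partial\tau+\tau\hat m+\tau*\tau=0,\qquad \tau(1)=0,
  \]
  and $\tau(sa)$ represents $a$ for each $a\in H$. In other words, $\tau$ is an
  $A_\infty$-morphism $(H,m)\to R$ inducing the identity in cohomology. The
  equation forces $m_2(sa,sb)=(-1)^{|a|}s(ab)$.

  A \emph{minimal model of a pair} $(A,M)$ is a weight-preserving minimal model
  of $A\ltimes M$. Its weight $0$ part $(m^A,\tau^A)$ is a minimal model of $A$,
  and we also call $(m,\tau)$ a minimal model of $M$ \emph{over} $(m^A,\tau^A)$.
\end{definition}

The homotopy transfer theorem~\cite{Kad82,Mar06} associates a minimal model to
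any contraction of the complex $R$ onto $H$, by formulas built from the product
of $R$ and the maps of the contraction. For $A\ltimes M$ we use the direct sum of
a contraction of $A$ and one of $M$. Thus every pair has a minimal model, and all
DG $A$-bimodules have minimal models over one and the same minimal model of $A$.

\subsection{A two-sided bar construction}

Let $R$ and $S$ be DG algebras whose cohomology algebras are both identified with
$H$, and let $(m,\tau)$ and $(m,\sigma)$ be minimal models of them with the same
$m$. Put $T=T(sH)$, and consider the free graded $R$-$S$-bimodule
\[
  X=R\otimes T\otimes S
\]
with its inclusion of generators $\iota\colon T\to X$. Define $\partial$ on $X$
by the Leibniz rule and
\begin{equation}\label{eq:twisted}
  \partial\iota=\iota\hat m-\tau*\iota+\iota*\sigma.
\end{equation}
The operator $D\phi=\partial\phi-(-1)^{|\phi|}\phi\hat m$ is a derivation for
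convolution. We have $D\tau=-\tau*\tau$, $D\sigma=-\sigma*\sigma$ and
$D\iota=-\tau*\iota+\iota*\sigma$, whence
\[
  \partial^2\iota=D^2\iota
  =\tau*\tau*\iota+\tau*D\iota+D\iota*\sigma-\iota*\sigma*\sigma=0.
\]
So $X$ is a DG bimodule, and $\xi=\iota(1)$ is a cocycle of degree $0$.

\begin{lemma}\label{lem:bar}
  For any right DG $R$-module $U$, the map $U\to U\otimes_RX$,
  $v\mapsto v\otimes\xi$, is a quasi-isomorphism. So is $U\to X\otimes_SU$,
  $v\mapsto\xi\otimes v$, for any left DG $S$-module $U$.
\end{lemma}

\begin{proof}
  Filter $U\otimes_RX=U\otimes T\otimes S$ by tensor length in $T$, and place $U$
  in filtration $0$. All three terms in~\eqref{eq:twisted} lower the length, so
  the first page of the spectral sequence is $HU\otimes T\otimes H$. Its
  differential sends $v[a_1|\cdots|a_p]h$ to
  \begin{multline*}
    -(-1)^{\epsilon_0}va_1[a_2|\cdots|a_p]h
    -\sum_{0<i<p}(-1)^{\epsilon_i}v[a_1|\cdots|a_ia_{i+1}|\cdots|a_p]h\\
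    +(-1)^{\epsilon_{p-1}}v[a_1|\cdots|a_{p-1}]a_ph,
  \end{multline*}
  where $\epsilon_i=|v|+|sa_1|+\dots+|sa_i|$. This is the bar resolution of the
  $H$-module $HU$. The homotopy
  $v[a_1|\cdots|a_p]h\mapsto(-1)^{\epsilon_p}v[a_1|\cdots|a_p|h]1$ contracts it
  onto the image of $v\mapsto v[\,]1$. Hence our map is an isomorphism on second
  pages. The filtrations are exhaustive and bounded below, so it is a
  quasi-isomorphism~\cite[Theorems~5.2.12 and~5.5.1]{Wei94}. The second
  statement is symmetric.
\end{proof}

\begin{proposition}\label{prop:zigzag}
  Let $(A,M)$ and $(B,N)$ be pairs with identified cohomologies, having minimal
  models $(m,\tau)$ and $(m,\sigma)$ with the same $m$.
  \begin{enumerate}
  \item The two pairs are quasi-isomorphic.
  \item If $A=B$ and $\tau=\sigma$ in weight $0$, then $M$ and $N$ are
    quasi-isomorphic DG $A$-bimodules.
  \end{enumerate}
\end{proposition}

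\begin{proof}
  Form $X$ for $R=A\ltimes M$ and $S=B\ltimes N$. By Lemma~\ref{lem:bar}, the
  maps $R\to X$, $r\mapsto r\xi$, and $S\to X$, $t\mapsto\xi t$, are
  quasi-isomorphisms. Everything is graded by weight, which we indicate by a
  subscript.

  (1) Consider the triangular matrix DG algebra $C$ and its element $\theta$ of
  degree $1$,
  \[
    C=\begin{pmatrix}R&s^{-1}X\\0&S\end{pmatrix},\qquad
    \theta=\begin{pmatrix}0&s^{-1}\xi\\0&0\end{pmatrix}.
  \]
  Since $\partial\theta=0=\theta^2$, we may replace the differential of $C$ by
  $\partial+[\theta,-]$. The projections $R\leftarrow C\to S$ are then surjective
  morphisms of unital DG algebras. Up to shift and sign, their kernels are the
  cones of $S\to X$ and $R\to X$, which are acyclic. In weights $0$ and $1$ we
  obtain quasi-isomorphisms of pairs
  \[
    (A,M)\longleftarrow(C_0,C_1)\longrightarrow(B,N).
  \]

  (2) The counit of $T_0$ extends to an $A$-bimodule map
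  $\varepsilon\colon X_0=A\otimes T_0\otimes A\to A$ with $\varepsilon(\xi)=1$.
  It is a chain map, since $\varepsilon\partial\iota=\sigma-\tau=0$ on $T_0$.
  Together with the actions of $R$ and $S$ on $X$, it gives morphisms of DG
  $A$-bimodules
  \[
    M\xleftarrow{\,1\otimes\varepsilon\,}M\otimes_AX_0\longrightarrow X_1
    \longleftarrow X_0\otimes_AN\xrightarrow{\,\varepsilon\otimes1\,}N.
  \]
  The map $M\to M\otimes_AX_0$, $v\mapsto v\otimes\xi$, is a quasi-isomorphism by
  Lemma~\ref{lem:bar} applied to $X_0$. Its composite with the first arrow is the
  identity, and its composite with the second is the weight $1$ part of $R\to X$.
  So these two arrows are quasi-isomorphisms, and by symmetry so are the other
  two.
\end{proof}

\begin{remark}\label{rmk:nonunital}
  For non-unital algebras, adjoin units to the outer factors $R$ and $S$ of $X$,
  and use the kernel of the augmentation $X\to\kk$ in place of $X$ in the corner
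  of $C$. The proof is then the same, with the reduced bar resolution in
  Lemma~\ref{lem:bar}.
\end{remark}

\section{Gauge transformations and cohomology in graded operads}
\label{sec:operads}

In this section we set up a notation that covers both parts of
Theorem~\ref{thm:almost}. Fix a graded operad $\cP$ and an operadic ideal
$\cI\subseteq\cP$, possibly $\cI=\cP$.

\subsection{Series and braces}

A \emph{series} is a formal sum $a=\sum_{p\geq1}a_p$ of operations $a_p\in\cP(p)$
of a common degree. We write $a\in\cI$ if all $a_p$ lie in $\cI$. As
in~\cite{GV95}, put
\[
  a\{b\}=\sum_ia\circ_ib,\qquad [a,b]=a\{b\}-(-1)^{|a||b|}b\{a\}.
\]
For $u$ of degree $0$, let $a\{u\}_r=a\{u,\dots,u\}$ be the sum of all ways of
inserting $u$ into $r$ distinct inputs of $a$. Inserting $f=1+u$ into all inputs
of $a$ gives $a\odot f=\sum_{r\geq0}a\{u\}_r$.

The action of $\cP$ by composition on $V=\bigoplus_p\cP(p)$ is faithful, because
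$a(1,\dots,1)=a$. We may therefore regard $\cP$ as a suboperad of the
endomorphism operad $\cE(V)$ and compute in $TV$, where
\[
  a\{b\}=a\hat b,\qquad a\odot f=a\tilde f,\qquad
  \widehat{[a,b]}=[\hat a,\hat b],\qquad\widetilde{f\odot g}=\tilde f\tilde g.
\]

The \emph{order} of an operation of arity $p$ and degree $i$ is $p-1-i$. It is
additive under composition. A series has \emph{order $\geq n$} if all its
non-zero components do. We call $\cP$ \emph{$d$-sparse} if the order of every
non-zero homogeneous operation is divisible by $d$.

\subsection{The gauge action}

A \emph{minimal structure} in $\cP$ is a series $m$ of degree $1$ with $m_1=0$
and $m\{m\}=0$; the last condition means $\hat m^2=0$. An \emph{$\cI$-gauge} is a
series $f=1+u$ of degree $0$ with $u\in\cI$ and $u_1=0$. Note that $m_{n+2}$ and
$u_{n+1}$ have order $n$, and that $\cI$-gauges are closed under $\odot$.

\begin{lemma}\label{lem:gauge}
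  Let $m$ be a minimal structure and $f=1+u$ an $\cI$-gauge. There is a unique
  minimal structure $m^f$ in $\cP$ with $\tilde f\,\widehat{m^f}=\hat m\tilde f$.
  The difference $e=m^f-m$ lies in $\cI$ and satisfies
  \begin{equation}\label{eq:gauge}
    e+u\{e\}=[m,u]+\sum_{r\geq2}m\{u\}_r.
  \end{equation}
  In particular, $e$ has the same lowest-order component as the right-hand side.
  Moreover, $(m^f)^g=m^{f\odot g}$.
\end{lemma}

\begin{proof}
  The map $\tilde f$ is the identity plus terms that lower tensor length, so it
  is invertible. Let $m^f$ be the corestriction of the square-zero coderivation
  $\tilde f^{-1}\hat m\tilde f$; for now it is a series in $\cE(V)$.
  Corestricting $\tilde f\,\widehat{m^f}=\hat m\tilde f$ gives
  $m^f+u\{m^f\}=\sum_{r\geq0}m\{u\}_r$, which is~\eqref{eq:gauge}. As $u$ has
  order $\geq1$, this equation determines each component of $e$ from those of
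  lower order. It shows that $e_1=0$ and, inductively, that $e\in\cI$. The last
  formula follows from $\widetilde{f\odot g}=\tilde f\tilde g$.
\end{proof}

\subsection{Cohomology of an ideal}

Let $\cP$ be $d$-sparse and let $m=m_2+m_{d+2}+\cdots$ be a minimal structure.
The components of order $0$ and $d$ of $m\{m\}=0$ are
\begin{equation}\label{eq:low}
  m_2\{m_2\}=0,\qquad[m_2,m_{d+2}]=0.
\end{equation}
Let $C^{p,q}(\cI)$ be the space of operations in $\cI$ of arity $p$ and order
$-q$. These spaces form a complex with differential $[m_2,-]$. The words
`cocycle' and `coboundary' always refer to this complex.

\begin{definition}\label{def:HM}
  For a cocycle $x\in C^{p,q}(\cI)$ put
  \[
    \delta x=
    \begin{cases}
      [m_{d+2},x]+m_2\{x,x\}&\text{if }\chr\kk=2\text{ and }(p,q)=(d+1,-d),\\
      [m_{d+2},x]&\text{otherwise.}
    \end{cases}
  \]
  We write $\HM^{p,q}(\cI,m)=0$ if every cocycle $z\in C^{p,q}(\cI)$ for which
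  $\delta z$ is a coboundary is cohomologous to $\delta x$ for some cocycle
  $x\in C^{p-d-1,q+d}(\cI)$.
\end{definition}

The cup square $m_2\{x,x\}$ matters only in characteristic $2$. Indeed, if $x$ is
a cocycle of degree $0$, then $\hat x$ commutes with $\hat m_2$. Corestricting
$\hat m_2\hat x^2=\hat x^2\hat m_2$ gives
$m_2\{x\{x\}\}+2m_2\{x,x\}=x\{x\}\{m_2\}$, that is,
\begin{equation}\label{eq:square}
  2\,m_2\{x,x\}=-[m_2,x\{x\}].
\end{equation}

\begin{example}\label{ex:pairs}
  Let $(A,M)$ and $m$ be as in Theorem~\ref{thm:almost}, put $H=HA\ltimes HM$,
  and let $\cP\subseteq\cE(sH)$ be the suboperad of weight-preserving operations.
  An operation of arity $p$ and order $-q$ corresponds to a map
  $H^{\otimes p}\to H$ of degree $q$, so $\cP$ is $d$-sparse. Let $\cI_M$ be the
  kernel of the restriction $\cP\to\cE(sHA)$ to weight $0$. Then $C(\cP)$ and
  $C(\cI_M)$ are the two complexes of the introduction. We have $m_2\{x,x\}=0$
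  for $x\in\cI_M$, because $HM$ squares to zero. Hence the vanishing hypotheses
  in parts (1) and (2) of Theorem~\ref{thm:almost} say, respectively, that
  \[
    \HM^{n+2,-n}(\cP,m)=0\qquad\text{and}\qquad\HM^{n+2,-n}(\cI_M,m)=0,
    \qquad n>d.
  \]
\end{example}

\section{The formality theorems}\label{sec:proofs}

In this section we carry out the induction in a graded operad and then specialise
to algebras and bimodules.

\subsection{Graded operads}

\begin{theorem}\label{thm:operad}
  Let $\cP$ be a $d$-sparse graded operad, $\cI\subseteq\cP$ an ideal, and $m,m'$
  minimal structures with $m_2=m'_2$ and $m-m'\in\cI$. Assume that
  $m_{d+2}-m'_{d+2}$ is a coboundary in $C(\cI)$ and that
  \[
    \HM^{n+2,-n}(\cI,m)=0,\qquad n>d.
  \]
  Then $m=(m')^f$ for some $\cI$-gauge $f$.
\end{theorem}

\begin{proof}
  For $n=2d,3d,\dots$ we construct $\cI$-gauges $f^{(n)}$ such that
  $m-(m')^{f^{(n)}}$ has order $\geq n$.

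  \emph{The first step.} Write $m_{d+2}-m'_{d+2}=[m_2,y]$ with
  $y\in C^{d+1,-d}(\cI)$. By~\eqref{eq:gauge}, $(m')^{1+y}-m'$ is $[m_2,y]$ plus
  terms of order $\geq2d$. Take $f^{(2d)}=1+y$.

  \emph{The inductive step.} Given $f^{(n)}$, put $\mu=(m')^{f^{(n)}}$ and
  $w=m-\mu$. Then $w\in\cI$ has order $\geq n$, and expanding $(m-w)\{m-w\}=0$
  gives $[m,w]=w\{w\}$. The right-hand side has order $\geq2n>n+d$, so the
  components of order $n$ and $n+d$ read
  \[
    [m_2,w_{n+2}]=0,\qquad[m_{d+2},w_{n+2}]=-[m_2,w_{n+d+2}].
  \]
  The hypothesis therefore provides a cocycle $x\in C^{n-d+1,d-n}(\cI)$ and an
  element $y\in C^{n+1,-n}(\cI)$ with
  \begin{equation}\label{eq:choice}
    w_{n+2}=[m_{d+2},x]+[m_2,y]+
    \begin{cases}
      m_2\{x,x\}&\text{if }n=2d,\\
      0&\text{if }n>2d.
    \end{cases}
  \end{equation}
  When $n=2d$ and $\chr\kk\neq2$, we have used~\eqref{eq:square} to adjust $y$.

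  Both $x$ and $y$ have degree $0$, and their orders are $n-d$ and $n$.
  Apply~\eqref{eq:gauge} to $\mu$ and $u=x+y$, and discard terms of order $>n$.
  Since $\mu_2=m_2$, $\mu_{d+2}=m_{d+2}$ and $[m_2,x]=0$, what remains of
  $[\mu,u]$ is $[m_{d+2},x]+[m_2,y]$. The term $\mu\{u\}_r$, $r\geq2$, has order
  $\geq r(n-d)$. This exceeds $n$ unless $r=2$ and $n=2d$, in which case
  $m_2\{x,x\}$ remains. The total is~\eqref{eq:choice}, so $\mu^{1+u}-\mu$ is
  $w_{n+2}$ plus terms of order $>n$. Thus $m-\mu^{1+u}$ has order $>n$, hence
  $\geq n+d$ by sparseness. Take $f^{(n+d)}=f^{(n)}\odot(1+u)$.

  \emph{The limit.} The difference
  $f^{(n+d)}-f^{(n)}=\sum_{r\geq1}f^{(n)}\{u\}_r$ has order $\geq n-d$. So each
  component of $f^{(n)}$ is eventually constant, and the limit is an $\cI$-gauge
  $f$. By~\eqref{eq:gauge}, each component of $(m')^f$ depends on only finitely
  many components of $f$. Therefore $(m')^f=m$.
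\end{proof}

\subsection{Algebras and bimodules}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
  In part (2) put $B=A$. Identify the cohomologies of the two pairs by the given
  isomorphism, and let $(m,\tau)$ and $(m',\tau')$ be the given minimal models.
  Theorem~\ref{thm:operad} applies to the operad of Example~\ref{ex:pairs}, with
  $\cI=\cP$ in part (1) and $\cI=\cI_M$ in part (2). It gives an $\cI$-gauge $f$
  with $\tilde f\hat m=\hat m'\tilde f$. The coalgebra map $\tilde f$ preserves
  weights and is the identity on $\kk\oplus sH$, so $(m,\tau'\tilde f)$ is a
  minimal model of $(B,N)$. In part (2), $\tilde f$ is also the identity in
  weight $0$, where consequently $\tau'\tilde f=\tau'=\tau$.
  Proposition~\ref{prop:zigzag} finishes the proof of both parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intrinsic}]
  Choose minimal models, over the same minimal model of $A$ in part (2), and
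  apply Theorem~\ref{thm:almost} with $d=1$. The hypothesis for $n=1$ gives the
  condition on the ternary operations. The hypotheses for $n>1$ give the
  vanishing of $\HM$ or $\EM$, these being subquotients of $\HH$ or $\Ext$.
\end{proof}

\section{Complements}\label{sec:complements}

In this section we treat the operadic statements
of~\cite[Sections~5 and~6.2]{JM25}. Our $\cP$ is the operadic suspension of the
operad considered there, and the complex of an ideal is indexed there by $p-1$
instead of $p$. The absolute theorems concern $\cI=\cP$. The fibre-wise ones
concern `associative' ideals, for which $m_2\{x,x\}=0$ whenever $x\in\cI$. In both
cases the vanishing of Massey cohomology implies the condition in
Definition~\ref{def:HM}.

\subsection{Homotopies}

Let $\cA$ be the DG operad freely generated by operations $\alpha_p$, $p\geq2$, of
degree $1$, with $\partial\alpha=-\alpha\{\alpha\}$. It is the suspension of the
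$A_\infty$-operad, and minimal structures are morphisms $\cA\to\cP$. We use the
model structure on DG operads in which weak equivalences and fibrations are the
arity-wise quasi-isomorphisms and surjections~\cite{Mur11}. The next proposition
turns the conclusion of Theorem~\ref{thm:operad} into the one stated
in~\cite{JM25}. The cylinder in its proof is that of~\cite{Mur16}.

\begin{proposition}
  If $f=1+u$ is an $\cI$-gauge, then $m,m^f\colon\cA\to\cP$ are related by a
  homotopy that becomes constant in $\cP/\cI$.
\end{proposition}

\begin{proof}
  Form $\cZ$ by freely adjoining to $\cA$ operations $\upsilon_p$, $p\geq2$, of
  degree $0$, together with their differentials. The inclusion $\cA\to\cZ$ lifts
  against all surjections, so it is a trivial cofibration. Hence the retraction
  $\pi\colon\cZ\to\cA$ with $\pi(\upsilon)=0$ is a weak equivalence.

  Embed $\cZ$ in $\cE(V)$ for the complex $V=\bigoplus_p\cZ(p)$. As in
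  Lemma~\ref{lem:gauge}, conjugate the square-zero coderivation given by
  $\partial_V+\alpha$ by the automorphism given by $1+\upsilon$. The result is
  given by $\partial_V+\alpha'$, where $e=\alpha'-\alpha$ is determined by
  \[
    e+\upsilon\{e\}=\partial\upsilon+[\alpha,\upsilon]
    +\sum_{r\geq2}\alpha\{\upsilon\}_r.
  \]
  So $\alpha'$ lies in $\cZ$ and defines a second section $\cA\to\cZ$ of $\pi$.
  Moreover, $\partial\upsilon_p$ equals $\alpha'_p-\alpha_p$ plus composites of
  generators of lower arity. Thus $\cZ$ arises from $\cA\amalg\cA$ by attaching
  the cells $\upsilon_2,\upsilon_3,\dots$, and it is a cylinder. The morphism
  $\cZ\to\cP$ with $\alpha\mapsto m$ and $\upsilon\mapsto u$ sends $\alpha'$ to
  $m^f$, by~\eqref{eq:gauge}. Modulo $\cI$ it factors through $\pi$.
\end{proof}

\subsection{Existence}

Definition~\ref{def:HM} needs only the equations~\eqref{eq:low}, so it applies in
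the following situation.

\begin{proposition}\label{prop:existence}
  Let $\cP$ be $d$-sparse, and let $m$ be a series of degree $1$ with $m_1=0$
  such that $m\{m\}$ lies in $\cI$ and has order $\geq3d$. If
  $\HM^{n+3,-n}(\cI,m)=0$ for all $n\geq3d$, then $m+e$ is a minimal structure
  for some $e\in\cI$ of order $\geq2d$.
\end{proposition}

\begin{proof}
  Suppose that $\omega=m\{m\}$ has order $\geq n$, where $n\geq3d$ is a multiple
  of $d$. We have $[m,\omega]=0$, because $\hat\omega=\hat m^2$. As before, the
  components of order $n$ and $n+d$ of this equation and the hypothesis give
  $\omega_{n+3}=[m_{d+2},x]+[m_2,y]$, with $x\in\cI$ a cocycle of order $n-d$ and
  $y\in\cI$ of order $n$. For $v=x+y$, the series
  \[
    (m-v)\{m-v\}=\omega-[m,v]+v\{v\}
  \]
  lies in $\cI$ and has order $>n$, since $2(n-d)>n$. Replace $m$ by $m-v$, which
  leaves $m_2$ and $m_{d+2}$ unchanged, and repeat. The orders of the corrections
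  tend to infinity, so their sum exists and is the required $e$.
\end{proof}

The operations of a minimal $A_{2d+3}$-structure form such a series $m$ for
$\cI=\cP$. This case of Proposition~\ref{prop:existence} gives the existence
theorems of~\cite{JM25}.

\begin{thebibliography}{Emp25}

\bibitem[Bro59]{Bro59}
E.~H. Brown, Jr., \emph{Twisted tensor products, I}, Ann. of Math. (2)
\textbf{69} (1959), 223--246.

\bibitem[DSV16]{DSV16}
V.~Dotsenko, S.~Shadrin and B.~Vallette, \emph{Pre-Lie deformation theory},
Mosc. Math. J. \textbf{16} (2016), 505--543.

\bibitem[Emp25]{Emp25}
C.~Emprin, \emph{Obstruction sequences to homotopy equivalences},
arXiv:2509.17895.

\bibitem[GV95]{GV95}
M.~Gerstenhaber and A.~A. Voronov, \emph{Homotopy $G$-algebras and moduli space
  operad}, Internat. Math. Res. Notices (1995), no.~3, 141--153.

\bibitem[JM22]{JM22}
G.~Jasso and F.~Muro, \emph{The Derived Auslander--Iyama Correspondence}, with an
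appendix by B.~Keller, arXiv:2208.14413.

\bibitem[JM25]{JM25}
G.~Jasso and F.~Muro, \emph{Obstruction theory for $A_\infty$-bimodules},
arXiv:2507.17568.

\bibitem[Kad82]{Kad82}
T.~V. Kadeishvili, \emph{The algebraic structure in the homology of an
  $A(\infty)$-algebra}, Soobshch. Akad. Nauk Gruzin. SSR \textbf{108} (1982),
249--252.

\bibitem[Kad88]{Kad88}
T.~V. Kadeishvili, \emph{The structure of the $A(\infty)$-algebra, and the
  Hochschild and Harrison cohomologies}, Trudy Tbiliss. Mat. Inst. Razmadze
\textbf{91} (1988), 19--27.

\bibitem[Lef03]{Lef03}
K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, Ph.D. thesis,
Universit\'e Paris~7, 2003.

\bibitem[Mar06]{Mar06}
M.~Markl, \emph{Transferring $A_\infty$ (strongly homotopy associative)
  structures}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{79} (2006), 139--151.

\bibitem[Mur11]{Mur11}
F.~Muro, \emph{Homotopy theory of nonsymmetric operads}, Algebr. Geom. Topol.
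\textbf{11} (2011), 1541--1599.

\bibitem[Mur16]{Mur16}
F.~Muro, \emph{Cylinders for non-symmetric DG-operads via homological
  perturbation theory}, J. Pure Appl. Algebra \textbf{220} (2016), 3248--3281.

\bibitem[Mur20]{Mur20}
F.~Muro, \emph{Enhanced $A_\infty$-obstruction theory}, J. Homotopy Relat.
Struct. \textbf{15} (2020), 61--112.

\bibitem[RW11]{RW11}
C.~Roitzheim and S.~Whitehouse, \emph{Uniqueness of $A_\infty$-structures and
  Hochschild cohomology}, Algebr. Geom. Topol. \textbf{11} (2011), 107--143.

\bibitem[SS03]{SS03}
S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of
  modules}, Topology \textbf{42} (2003), 103--153.

\bibitem[ST01]{ST01}
P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of
  coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[Ver23]{Ver23}
M.~Verstraete, \emph{Pre-Lie algebras with divided powers and the Deligne
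  groupoid in positive characteristic}, arXiv:2310.20300.

\bibitem[Wei94]{Wei94}
C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge Stud. Adv.
Math., vol.~38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
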